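\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,array}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\F{{\mathbb F}}
\def\M{{\mathcal M}}
\def\Fix{\operatorname{Fix}}
\def\Pic{\operatorname{Pic}}
\def\Aut{\operatorname{Aut}}
\def\Aff{\operatorname{Aff}}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\PGL{\operatorname{PGL}}

\begin{document}

\title[Rationality of moduli of K3 surfaces with automorphisms]
{Rationality of the moduli spaces of K3 surfaces with a purely non-symplectic automorphism of order at least six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14J28; Secondary 14J50, 14J10, 14E08}
\keywords{K3 surfaces, automorphisms, ball quotients, rationality}

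\begin{abstract}
K3 surfaces with a purely non-symplectic automorphism of order $n\geq 3$ are parametrized by open subsets of ball quotients. We prove that for $n\geq 6$ all these moduli spaces are rational. The proof uses no computer calculation, and relies on the classification of such automorphisms only for prime orders.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $X$ be a complex K3 surface with holomorphic $2$-form $\omega_X$. An automorphism $\sigma$ of order $n$ is called purely non-symplectic when it multiplies $\omega_X$ by a primitive $n$th root of unity $\zeta$, which we fix. For $n\geq 3$ the pairs $(X,\sigma)$ in a deformation class are parametrized by a Zariski open subset $\M$ of an arithmetic ball quotient \cite{DK}.

The deformation classes were first studied one order at a time \cite{Ni,OZ,AS,AST,Di,ACV}. Brandhorst and Hofmann \cite{BH} then enumerated all of them by a computer calculation with lattices. That list does not say what kind of variety $\M$ is. In particular it does not say whether $\M$ is rational, that is, whether the general pair depends on free parameters with no redundancy.

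Ma \cite{Ma} proved rationality for $73$ of the $75$ classes of order $2$, and Ma, Ohashi and Taki \cite{MOT} for $22$ of the $24$ classes of order $3$. In higher order only particular families have been described. For example, Artebani, Comparin and Vald\'es \cite{ACV} found the twelve one-dimensional spaces with $\varphi(n)=8,10$, and gave equations with one free parameter for eleven of them. In this paper we settle the question for every order $n\geq 6$.

\begin{theorem}\label{main}
For $n\geq 6$, every irreducible component $\M$ of the moduli space of K3 surfaces with a purely non-symplectic automorphism of order $n$ is rational.
\end{theorem}

Here the components correspond to the deformation classes. According to \cite[Table 1]{BH}, the theorem covers $402$ of the $587$ classes, among them the $150$ classes of order $6$. We prove nothing about the orders $n\leq 5$. In particular the classical case of double planes, in order $2$, is not addressed.

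The following result concerns the twelfth family of \cite{ACV}. It shows that a natural double cover of $\M$ can already fail to be unirational.

\begin{theorem}\label{eleven}
Let $\M$ be the component with $n=11$ and invariant lattice $U(11)$. The curve parametrizing a pair in $\M$ together with an invariant elliptic fibration is the genus one modular curve $X_1(11)$ with five cusps removed. The space $\M$ is its quotient by an involution, and is rational.
\end{theorem}

The proof of Theorem \ref{main} is organized by the curves fixed by the powers $\sigma_2$, $\sigma_3$ of order $2$ and $3$, as in Table \ref{guide}. When $\dim\M\geq 3$ these curves determine a canonical model of $(X,\sigma)$, and we show that the resulting quotient is rational. When there is no canonical model we show that $\dim\M\leq 2$, so that unirationality is enough.

\begin{table}[h]
\small
\begin{tabular}{l|l|c}
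Fixed curves & Model & Section\\
\hline\hline
$\sigma_3$: genus $\geq2$, and others & labelled points of $\P^1$ & \ref{sec3}\\
$\sigma_3$: genus $\geq2$ only & binary forms, curves on $\P^2$, $\F_0$ & \ref{sec3}\\
$\sigma_2$: genus $\geq2$, and others & image of the adjoint system & \ref{sec2}\\
$\sigma_2$: genus $\geq2$ only & weak del Pezzo surface & \ref{secdp}\\
remaining cases & elliptic fibration & \ref{secproof}
\end{tabular}
\vspace{0.2cm}
\caption{Birational models}\label{guide}
\end{table}

The reduction to invariant theory through canonical models follows \cite{Ma,MOT}. The use of the adjoint system is modelled on Nakayama \cite{Na}. The description by torsors in Section \ref{sece1} extends the one given by Oguiso and Zhang \cite{OZ} in order $11$.

The paper is organized as follows. Section \ref{background} collects notation and known results. Section \ref{fibrations} treats invariant elliptic fibrations, and Section \ref{genus2} treats fixed curves of genus at least two. The two theorems are proved in Section \ref{secproof}.

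\section{Background and preliminary results}\label{background}
Throughout, $n\geq 6$, $G=\langle\sigma\rangle$, and $\sigma_k=\sigma^{n/k}$ for $k\mid n$. We write $S(\sigma_k)$ for the invariant lattice of $\sigma_k$ in $H^2(X,\Z)$, and $d_k$ for the multiplicity of a primitive $k$th root of unity as an eigenvalue of $\sigma^*$. The length of a lattice is the minimal number of generators of its discriminant group. A fixed curve is fixed pointwise. Elliptic fibrations need not have a section.

\subsection{Fixed loci}
The topological and holomorphic Lefschetz formulas read
\begin{gather}
\chi(\Fix(\sigma))=2+\sum_{k\mid n}\mu(k)d_k,\label{top}\\
1+\zeta^{-1}=\sum_{p}\frac1{\det(1-d\sigma_p)}+\frac{1+\zeta}{(1-\zeta)^2}\sum_C(1-g(C)).\label{hol}
\end{gather}
Here $\mu$ is the M\"obius function, $p$ runs over the isolated fixed points and $C$ over the fixed curves. In particular $\sigma$ has a fixed point, and so do its powers. We recall what we need in prime order.

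\begin{proposition}[\cite{Ni,AS,AST}]\label{known}
\
\begin{enumerate}[\rm (i)]
\item Let $S(\sigma_2)$ have rank $r$ and length $a$. Either $r=10$ and $\Fix(\sigma_2)$ consists of two elliptic curves, or $\Fix(\sigma_2)$ consists of a curve of genus $(22-r-a)/2$ and $(r-a)/2$ rational curves. The quotient $Z=X/\sigma_2$ is a smooth rational surface of Picard number $r$.
\item Let $\sigma_3$ have $N$ isolated fixed points. Then $S(\sigma_3)^\perp$ has rank $20-2N$, the fixed curves satisfy $\sum(1-g(C))=N-3$, and at most one of them is irrational. If none is irrational, $S(\sigma_3)$ has length $10-N$. If there are at least two fixed curves, $S(\sigma_3)$ contains $U$.
\item If $S(\sigma_5)$ has rank $2$, then $\sigma_5$ fixes a curve of genus $2$. If it has rank $6$, then there is exactly one fixed point at which $d\sigma_5$ is a scalar.
\item If $n=7$ or $11$ and $d_n\geq2$, then $S(\sigma)$ contains $U$ or $U(n)$, with equality for $n=11$. This lattice determines the deformation class.
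\end{enumerate}
\end{proposition}

Thus $r\geq10$ if $\sigma_2$ fixes no curve of genus $\geq2$. If it fixes only rational curves, there are $r-10\geq1$ of them. Likewise $N\geq3$ if $\sigma_3$ fixes no curve of genus $\geq2$. We write $\bar\sigma$ for the automorphism induced by $\sigma$ on $Z$, or on whichever quotient is under discussion.

\subsection{Eigenspaces and invariant lattices}

\begin{lemma}\label{ineq}
Suppose that $p\in\{2,3\}$ divides $n$ exactly once, and that $\sigma_p$ fixes no irrational curve. Then $d_k\geq d_{pk}$ for all $k$ dividing $n/p$.
\end{lemma}

\begin{proof}
As a module over $\Z_p[\sigma_p]$, the group $H^2(X,\Z_p)$ is a sum of trivial, cyclotomic and regular modules. The number of regular summands is the length of $S(\sigma_p)$, so by Proposition \ref{known} there is no cyclotomic summand. The same then holds for the direct summand on which $\sigma_{n/p}$ has eigenvalues of order $k$. This gives the inequality.
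\end{proof}

\begin{lemma}\label{weyl}
A class of $S(\sigma)$ in the closed positive cone is made nef by an element of the Weyl group commuting with $\sigma^*$. In particular, if $S(\sigma)$ is isotropic, then $X$ has a $\sigma$-invariant elliptic fibration. The same holds for the nontrivial powers of $\sigma$.
\end{lemma}

\begin{proof}
Since $S(\sigma)$ contains an ample class, it lies in no wall. So the given class is in the closure of a chamber meeting $S(\sigma)\otimes\R$. This chamber is $\sigma^*$-stable, hence the unique element carrying it to the ample cone commutes with $\sigma^*$.
\end{proof}

\subsection{Moduli spaces}\label{moduli}
We have $\M=\Gamma\backslash\mathbb B^\circ$, where $\mathbb B^\circ$ is the complement of a hyperplane arrangement in a ball of dimension $d_n-1$, and $\Gamma$ is the centralizer of $\sigma^*$ in the isometry group of the K3 lattice. The points of $\M$ are the isomorphism classes of pairs in the deformation class \cite[\S11]{DK}, \cite[\S3]{BH}.

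From now on $\dim\M\geq1$, so that $\varphi(n)\leq10$. Observe that $\dim\M\geq3$ forces $n\in\{6,8,10,12\}$. Unless otherwise stated, $(X,\sigma)$ is a very general point of $\M$.

\begin{lemma}\label{generic}
No $(-2)$-curve of $X$ has a $G$-orbit consisting of $n$ curves with linearly independent classes.
\end{lemma}

\begin{proof}
Such an orbit would give a nonzero algebraic class killed by $\Phi_n(\sigma^*)$, where $\Phi_n$ is the cyclotomic polynomial. As the period is very general, this class is orthogonal to the whole $\zeta$-eigenspace. It is then orthogonal to the Galois conjugate eigenspaces too, and so it vanishes.
\end{proof}

We will repeatedly argue as follows. We attach to $(X,\sigma)$ a birational model depending on a point of an irreducible variety $P$, taken from a countable list. We check that the nearby models are \emph{equisingular}, that is, they have a simultaneous equivariant resolution. Their minimal models then form a deformation of $(X,\sigma)$. This gives a period map $P\dashrightarrow\M$, which is algebraic by Borel's extension theorem. By countability one of these maps is dominant, and we may take the point of $P$ to be very general.

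A model is \emph{canonical} if it is preserved by all isomorphisms of pairs. In that case $\M$ is birational to $P/H$, where $H$ is the group of isomorphisms between the models; all quotients are understood birationally. Note that when $X$ is a cyclic cover with group $\langle\sigma_k\rangle$, the automorphism $\sigma$ is the only lift of $\bar\sigma$ which multiplies $\omega_X$ by $\zeta$.

We use freely that a unirational variety of dimension at most two is rational.

\subsection{Rational quotients}

\begin{lemma}\label{tools}
Let $H$ be a linear algebraic group.
\begin{enumerate}[\rm (a)]
\item Let $P\to P_0$ be generically a tower of $H$-equivariant bundles of affine lines, for instance a vector bundle with an invariant complete flag. If $P_0/H$ is rational, so is $P/H$.
\item If $H$ has a diagonalizable normal subgroup of index at most $3$, then $W/H$ is rational for every representation $W$.
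\item The same holds if $H$ is generated by an image of $\SL_2$ and a diagonalizable group commuting with it.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Miyata's lemma \cite{Mi}, applied repeatedly: if a group acts on $K(x)$, preserves $K$ and acts on $x$ by affine substitutions, then its field of invariants is purely transcendental over that of $K$.

For (b), let $D$ be the subgroup. By (a) we may assume that its index $p$ is $2$ or $3$. There is a basis of $D$-eigenvectors which $H$ permutes up to scalars. So $W/D$ is birational to a torus, on which $H/D$ acts by an automorphism followed by a translation. The character lattice is a sum of copies of $\Z$, $\Z[\zeta_p]$ and $\Z[\Z/p]$. On factors of the first kind the action is scalar. On the others it has a fixed point, so it is birational to the cyclic permutation of coordinates on $\P^{p-1}$ or $\C^p$. The action is therefore birationally linear, and (a) applies.

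For (c), let $T$ be the torus rescaling the irreducible summands of $W$. The quotient $W/(\SL_2\times T)$ is rational by the theorem of Katsylo and Bogomolov \cite{Ka,BK}, see \cite[Theorem 2.2]{Ma}. The variety $W/H$ is generically a torsor over it under a quotient of $T$, and such a torsor is generically trivial.
\end{proof}

\begin{lemma}\label{binary}
Suppose that $X$ has a canonical model given by a tuple of binary forms, and that isomorphisms of models are given by $\GL_2\times D$, with $D$ a diagonalizable group rescaling the forms. Suppose that equisingularity amounts to prescribing factorizations of the forms, up to open conditions. Then $\M$ is rational.
\end{lemma}

\begin{proof}
Replace the forms by their factors, and enlarge $D$ by the rescalings of these. Let $\gamma\in\GL_2$ be induced by $\sigma$. Each factor ranges over an open subset of an eigenspace of $\gamma$. The image of $H$ in $\PGL_2$ lies between the centralizer of $\gamma$ and its identity component. So it is $\PGL_2$, a maximal torus or the normalizer of one, and Lemma \ref{tools}(c) or (b) applies.
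\end{proof}

\section{Invariant elliptic fibrations}\label{fibrations}
Let $\pi\colon X\to\P^1$ be a $\sigma$-invariant elliptic fibration, and let $\M_\pi$ be the variety of triples $(X,\sigma,\pi)$ obtained by deforming it. It dominates $\M$, and is birational to $\M$ if $\pi$ is canonical.

Let $e$ be the order of the subgroup of $G$ acting trivially on the base. This subgroup acts faithfully on the $1$-form of a general fibre, so $e\in\{1,2,3,4,6\}$. We choose a coordinate $t$ on the base with $\sigma(t)=\xi t$, and put $s=t^{n/e}$.

\subsection{The case $e=1$}\label{sece1}

\begin{proposition}\label{e1}
If $e=1$ then $\M_\pi$ is rational, unless $n=11$ and $\pi$ has no invariant section.
\end{proposition}

\begin{proof}
The surface $Y=X/G$ is rational, since $\omega_X^2$ is not invariant, and $X$ is birational to the pull-back of the genus one fibration of $Y$ over the $s$-line. Let $J'$ be its Jacobian, a rational elliptic surface. By \cite[Chapter V]{CD}, the fibration of $Y$ has at most one multiple fibre, of multiplicity $\ell\geq1$. It is determined by $J'$ and by a point $\eta$ of order $\ell$ in the identity component of the corresponding fibre of $J'$, which has type $I_k$, $k\geq0$, when $\ell>1$. As $\pi$ has no multiple fibres, $\ell$ divides $n$ and we may assume that this fibre lies over $s=0$.

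The pull-back $J$ of $J'$ is the Jacobian K3 surface of $\pi$. It has an equation
\[
y^2=x^3+a_2x^2+a_4x+a_6,\qquad \deg a_i\leq 2i,\quad a_i(\xi t)=u^ia_i(t),
\]
where the action is $(x,y,t)\mapsto(u^2x,u^3y,\xi t)$. By Lemma \ref{generic} the fibres over $t\neq0,\infty$ are irreducible, which is an open condition. So equisingularity means that the Kodaira types over $0$ and $\infty$ are constant. We claim that, up to open conditions, this amounts to the vanishing of some coefficients.

If the $j$-invariant is finite at $0$ and $\infty$, take $a_2=0$. At each of the two points it suffices to prescribe $\min(v(a_4),4)$ and $\min(v(a_6),6)$, where $v$ is the order of vanishing.

Suppose that $j$ has a pole of order $k$ at $s=0$. The discriminant of $J$ has degree $24$, so if $k\geq3$ there is at most one singular fibre of $J'$ outside $0,\infty$. An elliptic surface with nonconstant $j$ which is smooth outside three given points has no moduli. Hence $k\leq2$. The fibre of $J$ over $0$ is $I_{nk}$ or $I_{nk}^*$; put $\epsilon=0$ or $1$ accordingly. Then $u^2=\xi^\epsilon$. After translating $x$ by a multiple of $t^\epsilon$, the conditions at $0$ become
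\[
a_2=ct^\epsilon,\qquad v(a_4)\geq2\epsilon+n,\qquad v(a_6)\geq3\epsilon+nk .
\]
A pole of $j$ at $\infty$ would give $u^2\in\{\xi^4,\xi^3\}$, which is incompatible with $n\geq6$. As $a_2$ vanishes to order at least $3$ at $\infty$, the conditions there are as before. This proves the claim.

The remaining coordinate changes rescale $t$ and $(x,y)$, and form a torus. If $\ell=1$, Lemma \ref{tools}(a) shows that $\M_\pi$ is rational. The same holds if $\ell>1$ and $k>0$, since then $\{\eta,\eta^{-1}\}$ is a pair of roots of unity and is a discrete invariant.

Finally let $\ell>1$ and $k=0$. Then $u=1$, $a_2=0$, and $a_4,a_6$ are polynomials in $s$, not both constant. So $n\leq12$. Their constant terms are not affected by the conditions at $\infty$, and together with $\eta$ they define a general point of $X_1(\ell)$. By Lemma \ref{tools}(a), $\M_\pi$ is rational if $X_1(\ell)$ is. This is the case for all $\ell\leq12$ except $\ell=11$.
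\end{proof}

\subsection{The case $e\geq3$}
The generic fibre of $X/G$ over the $s$-line is now a rational curve with three branch points. These define a triple cover $\Theta$ of the $s$-line. For $e=4,6$ the branching orders are $(2,4,4)$ and $(2,3,6)$, so $\Theta$ is disconnected.

\begin{proposition}\label{e3}
Let $e\geq3$.
\begin{enumerate}[\rm (i)]
\item If $\Theta$ is disconnected, then $\M_\pi$ is rational.
\item If $\Theta$ is connected and rational, then $\M_\pi$ is unirational. It is rational if the triple singles out a point of the $s$-line.
\end{enumerate}
\end{proposition}

\begin{proof}
The pair $(X,\sigma)$ is recovered from the rational $n$-canonical form $\Omega=\omega_X^n$ on $X/G$ by extracting an $n$th root. Over $\C(s)$, a conic with a reduced divisor of degree three is determined by the divisor. Hence in suitable birational coordinates
\[
\Omega=h(s)\,F(x,s)^{-1}(dx\wedge ds)^n,
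\]
where $h$ is a rational function and $F$ depends only on $\Theta$. In case (i) we have $F=x^{n/2}(x-1)^{2n/3}$ if $e=6$, and $F=(x^2-D(s))^{n-n/e}$ with $D$ squarefree if $e=3,4$. In case (ii) we have $F=(A(x)-sB(x))^{2n/3}$, where $s=A(x)/B(x)$ is the cover $\Theta$.

Label each point of the $s$-line by the ramification type of $\Theta$, and by the log canonical threshold of its fibre with respect to $-\frac1n\operatorname{div}\Omega$. The labels are birational invariants, and almost all are trivial. Changing the order of $h$ at a point by $1$ changes the threshold by $1/n$. So $\Theta$ and the labels determine $h$ up to a constant. Moving the points with nontrivial label, while keeping them distinct, gives an equisingular family. Therefore $\M_\pi$ is birational to the space of labelled covers modulo $\PGL_2$.

In case (i) the cover is determined by its branch points. So $\M_\pi$ is birational to a quotient $\prod_i\operatorname{Sym}^{k_i}\P^1/\PGL_2$, which is rational by Lemma \ref{tools}(c).

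In case (ii) the cover has at most four branch points, and is rigid if it has fewer. If it has four, order them and place three critical points and their values at $0,1,\infty$. Then
\[
s=\frac{x^2(ax+b)}{cx+d},\qquad a+b=c+d,\quad 3a+2b=c,
\]
a rational family. The other labelled points move freely, so $\M_\pi$ is unirational. If a point is singled out, put it at $\infty$. The covers with labelled branch points, modulo affine transformations, form a unirational variety of dimension at most two. The remaining labelled points are the roots of monic polynomials, on whose coefficients the affine group acts triangularly. We conclude by Lemma \ref{tools}(a).
\end{proof}

\subsection{The case $e=2$}
Here $\xi$ has order $m=n/2\geq3$. The horizontal part $\Sigma$ of $\Fix(\sigma_2)$ is a cover of degree four of the $t$-line.

\begin{proposition}\label{e2}
Let $e=2$.
\begin{enumerate}[\rm (i)]
\item If all components of $\Sigma$ are rational, then $\M_\pi$ is unirational.
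\item If $\Sigma$ has a component $C$ of degree two and genus at least two, then $\M_\pi$ is rational.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the classical description of $2$-coverings, see \cite{Cr}. Let $J$ be the Jacobian of $\pi$. Generically $\Sigma$ is a torsor under $J[2]$, and $X$ is the twist of $J$ by this torsor. Write the minimal equation of $J$ as
\[
y^2=(x-x_1)(x-x_2)(x-x_3),
\]
with the roots indexed by the three partitions of the sheets of $\Sigma$ into pairs. If $\sum x_i=0$, the roots define a function on the resolvent triple cover of $\Sigma$, and this function is an eigenvector of $G$. Conversely, the $G$-cover $\Sigma$ and a nearby eigenvector define a twist with an action of $G$.

Equisingularity is a local question on the base. If a sheet of $\Sigma$ is unramified over $t_0$, then near this fibre $X$ is isomorphic to $J$, with $\sigma_2$ acting by $y\mapsto-y$. For $t_0\neq 0,\infty$ it is then enough that the singularity of the Weierstrass model be constant. In general a base change $t-t_0=z^k$ splits $\Sigma$, and $X$ is locally birational to a cyclic quotient of $y^2=\prod(x-x_i(z))$. So it is always enough that the ramification of $\Sigma$ and the orders of the differences $x_i-x_j$ be constant.

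\smallskip
(i) Let $\mathcal B$ consist of $0$, $\infty$ and the branch points of $\Sigma$. A singular fibre outside $\mathcal B$ has type $I_{2k}$ or $I_{2k}^*$. Type $I_{2k}$ with $k\geq2$ is excluded by Lemma \ref{generic}, since $\sigma_2$ exchanges two disjoint components. An orbit of fibres $I^*_{2k}$ with $k\geq1$ would exhaust the Euler number with three singular fibres, leaving no moduli. So outside $\mathcal B$ there are only fibres $I_2$, and at most one orbit of fibres $I_0^*$. If this orbit occurs, divide the $x_i$ by its equation $t^m-\lambda$ and regard $\lambda$ as a free parameter.

Fix $\Sigma$. Consider the eigenvectors of trace zero which are regular over $t\neq\infty$, and whose differences have order at least that of $x_i-x_j$ at all points over $\mathcal B$. They form a vector space. Near the given point the orders over $\mathcal B$ are constant, and the other zeros of the differences stay simple and distinct. So the family is equisingular. It remains to see that $\Sigma$, with these conditions, is rigid or moves in a rational family.

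The ramification divisor of $\Sigma$ has degree at most $6$. If there is at most one orbit of branch points in $\C^*$, then $\Sigma$ is rigid up to rescaling $t$. Otherwise $m=3$, the curve $\Sigma$ is connected, and it is simply branched over two orbits and unramified over $0,\infty$. Each of the fibres over $0,\infty$ contains one of the two fixed points of $G$ on $\Sigma$. So the cover is
\[
t=cz\,\frac{z^3-a}{z^3-b}.
\]
Mark one of the two orbits by putting a critical point at $z=1$, $t=1$. This determines $c$ and gives the rational curve $1+\frac3{1-a}-\frac3{1-b}=0$. The conditions over $\mathcal B$ involve no further choice. Indeed, $G$ permutes the three roots cyclically over $0$ and $\infty$, while over a branch point the ramified pair of roots is distinguished.

\smallskip
(ii) The residual curve $\Sigma'=\Sigma-C$ has rational components and is $G$-invariant. So it is the double cover $z^2=t^\epsilon$ with $\epsilon\in\{0,1\}$. The partition $\{C,\Sigma'\}$ gives a rational root, which we move to $0$:
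\[
J:\ y^2=x(x^2+2bx+c),\qquad \deg b\leq4,\quad\deg c\leq8 .
\]
Here $b$ and $c$ are eigenvectors, and $C$ is birational to $w^2=t^\epsilon(b^2-c)$. The two ways of matching the other roots with the other partitions differ by the hyperelliptic involution. Thus, once the discrete data are fixed, the triples correspond to the pairs $(b,c)$ up to rescaling $t$ and $x$.

Since $C$ has at least four branch points in $\C^*$, the polynomial $b^2-c$ has no orbit of multiple roots there, and its orders at $0$ and $\infty$ add up to at most $4$. A multiple root of $c$ in $\C^*$ would then give a fibre $I_{2k}$ with $k\geq2$, which is excluded as above. Hence equisingularity amounts to prescribing the orders of $c$ and $b^2-c$ at $0$ and $\infty$.

This requires the vanishing of some coefficients and, if $v(b^2-c)>v(c)$, the cancellation of leading terms. Each cancellation raises $v(b^2-c)$ by $m\geq3$, so there is at most one in all. It expresses a coefficient of $c$ as the square of a coefficient of $b$. The other coefficients are free, and Lemma \ref{tools}(a) applies.
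\end{proof}

\section{Fixed curves of genus at least two}\label{genus2}
Suppose that $\sigma_p$, with $p$ prime, fixes a curve $C$ of genus $g\geq2$. The morphism $\phi\colon X\to\P^g$ given by $|C|$ is canonical. On $\P^g$ the automorphism $\sigma_p$ fixes the hyperplane which cuts out $C$, and one further point $o$. By \cite{SD}, either $\phi$ is birational onto a normal surface with rational double points, or it has degree two onto a surface of minimal degree. For $g=3$ the second case occurs only if there is an elliptic fibration with $C$ of degree two.

\subsection{Curves fixed by $\sigma_3$}\label{sec3}

\begin{proposition}\label{p3}
If $\sigma_3$ fixes a curve $C$ of genus $g\geq2$, then $\M$ is rational.
\end{proposition}

\begin{proof}
Suppose first that $\sigma_3$ fixes a second curve. By Proposition \ref{known}(ii) and Lemma \ref{weyl} there is a $\sigma_3$-invariant elliptic fibration, with fibre class $f$, which has an invariant section. Since $C$ is horizontal, $\sigma_3$ preserves every fibre. It has three fixed points on the general one, so $f\cdot C=2$.

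Let $f'\neq f$ be another fibration with these properties. General fibres of $f$ and $f'$ meet in free orbits of $\sigma_3$, so $3$ divides $f\cdot f'$. The Hodge index theorem gives $(f+f')^2C^2\leq16$, whence $f\cdot f'=3$ and $C^2=2$. Then $C-f$ has square $-2$ and positive degree on $f$, so it is effective. But it has degree $-1$ on the nef class $f'$, a contradiction. So the fibration is canonical, and Proposition \ref{e3}(i) applies.

Now suppose that $C$ is the only fixed curve, so that $g=4-N$. No elliptic fibration has $f\cdot C=2$. Indeed, if one did, then $\phi$ would be a double cover of a plane or quadric. For $g=3$ the quadric, being invariant, would be a cone with vertex $o$; its rulings would give fibres with a third fixed point off $C$, hence a second fixed curve. For $g=2$ we only need the same remark for the pencil of lines through $o$, and for $g=4$ we do not use $\phi$. We go through the three cases.

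\emph{Case $g=2$.} The double plane is $y^2=\alpha w^6+f_3w^3+f_6$, with $f_i$ binary forms. If $\alpha=0$, then $o$ is singular on the sextic and the lines through it give a fibration as above. So we take $\alpha=1$. The singularities are determined by the multiplicities of the roots of $f_3^2-4f_6$. We apply Lemma \ref{binary} to $(f_3,f_3^2-4f_6)$.

\emph{Case $g=3$.} The image of $\phi$ is a quartic $w^3l+F_4=0$, with $l$ and $F_4$ ternary forms. Its singularities are determined by the intersection multiplicities of the line $l=0$ with the smooth curve $F_4=0$. As $n>3$, $\sigma$ acts nontrivially on the plane. We conclude by Lemma \ref{contact} below.

\emph{Case $g=4$.} The surface $X/\sigma_3$ is smooth, of Picard number two, and $-3K=2C$ on it. So it is $\F_2$ or $\F_0$, and the only condition on $C$ is smoothness. On $\F_2$ the curve has an equation $z^3+f_4z+f_6=0$, and Lemma \ref{binary} applies.

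On $\F_0$ the curve moves in an eigenspace $W$ of forms of bidegree $(3,3)$, and $H$ is the stabilizer of $W$ in the centralizer of $\bar\sigma\neq1$. If $\bar\sigma$ exchanges the rulings, write it as $(x,y)\mapsto(y,\gamma x)$. Its centralizer is generated by $\bar\sigma$ and by the centralizer of $\gamma$ in $\PGL_2$, acting diagonally, so Lemma \ref{tools} applies.

Let $\bar\sigma=(\gamma_1,\gamma_2)$. If $\gamma_1=1$ then $H=\PGL_2\times\C^*$, because for $\gamma_2(y)=-y$ the inversion of $y$ exchanges the two eigenspaces. If both $\gamma_i$ are nontrivial and they are not both involutions, then $H$ contains a torus with index at most two. Again Lemma \ref{tools} applies.

If both are involutions, there are coordinates on $\P^3$ with $\bar\sigma=(x_0,x_1,-y_0,-y_1)$ in which $C$ is given by
\[
y_0y_1=q(x),\qquad c(x)+l_0(x)y_0^2+l_1(x)y_1^2=0 .
\]
Dividing by the orthogonal group of $y_0y_1$ replaces $(l_0,l_1)$ by the product $l_0l_1$. We apply Lemma \ref{tools}(c) to the binary forms $(q,c,l_0l_1)$.
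\end{proof}

\subsection{Curves fixed by $\sigma_2$, with rational components}\label{sec2}

\begin{proposition}\label{p2}
If $\sigma_2$ fixes a curve $C$ of genus $g\geq2$ and at least one more curve, then $\M$ is rational.
\end{proposition}

\begin{proof}
The other fixed curves are contracted by $\phi$ to $o$. The projection from $o$ is $\sigma_2$-invariant, so it induces a map $\psi\colon Z\dashrightarrow\P^{g-1}$.

Suppose that $\phi$ has degree two. The projection of a surface of minimal degree from one of its points is birational, unless the surface is a cone with that vertex. As $\sigma_2$ acts nontrivially on $\phi(X)$, we are in the second case. The rulings pull back to a canonical pencil whose moving part $f$ has $f\cdot C=2$ and $f\neq C$. By the Hodge index theorem it is an elliptic fibration, and $e$ is even because $C$ is horizontal. Proposition \ref{e2}(ii) or \ref{e3}(i) applies.

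Suppose that $\phi$ is birational. Then $o$ is a rational double point, the projection is a morphism on $X$, and the product of its degree and the degree of its image is $2g-4$. So $\psi$ is a birational morphism onto a surface of minimal degree $g-2$, and it embeds $C$ canonically. Let $S$ be the minimal resolution of this surface. Then $X$ is the minimal resolution of the double cover of $S$ branched along a reduced curve $C+E\in|-2K_S|$. The singularities of $C+E$ are determined by the intersection multiplicities of the smooth curve $C$ with the components of $E$.

If the image is a plane, then $C$ is a quartic and $E$ is a conic. If it is a Veronese surface, then $C$ is a plane quintic and $E$ is a line. If it is a smooth quadric, then $C$ and $E$ have bidegrees $(3,3)$ and $(1,1)$.

Otherwise $g\geq4$ and the image has a unique ruling by lines. This gives a canonical elliptic fibration with $e$ even, and by Proposition \ref{e3}(i) we may assume $e=2$. By Clifford's theorem the lines are trisecant to $C$. So $E$ consists of a section $E_0$ and $j$ fibres, and the hyperplane class is $K_S+C$. From $(K_S+C)^2=g-2$ and $K_S^2=8$ we get
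\[
E_0^2=6-g-2j,\qquad C\cdot E_0=10-g-3j .
\]
Thus $j\leq2$, and these fibres lie over $0$ or $\infty$. Moreover $E_0^2\leq2$, with equality only on $\F_2$. So $E_0$ is disjoint from another section, and $(S,E)$ has no moduli.

In all cases $C-E=2(K_S+C)$ is nef, so $H^1(S,C-E)=0$. The next lemma completes the proof.
\end{proof}

\begin{lemma}\label{contact}
Let $(S,E,C)$ be one of the models in the proof of Proposition \ref{p2}, or the plane quartic with a line in the proof of Proposition \ref{p3}. Then $\M$ is rational.
\end{lemma}

\begin{proof}
Let $H$ be the centralizer of $\bar\sigma$ in $\Aut(S,E)$. We must show that the invariant curves $C$ with prescribed contact with $E$ have a rational quotient by $H$.

Suppose first that $H$ is triangular on the equations of $C$, and that it fixes a point on each component of $E$. Take these points as points at infinity. The divisors $C\cap E$ of the given type are then described by monic polynomials, on which $H$ acts triangularly. Since $H^1(S,C-E)=0$, the equations cutting out a given divisor form a vector space of constant dimension. We get a vector bundle, which generically inherits an invariant complete flag. Lemma \ref{tools}(a) applies.

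This covers the scrolls: there $\bar\sigma$ has order at least three on the base, so $H$ lies in the connected solvable group preserving $E_0$ and each of the fibres over $0,\infty$. It also covers a smooth conic and a smooth $(1,1)$-curve, for which $H$ is $\C^*$ and $\C^*\times\Z/2$.

If $E$ is a line, write $\bar\sigma=\operatorname{diag}(a,b)$ on its complement. For $a\neq b$ we are in the triangular case. For $a=b$ we have $H=\GL_2$, and Lemma \ref{binary} applies.

If $E$ is a pair of lines in $\P^2$ or $\F_0$, then $\Aut(S,E)=(\Aff_1\times\Aff_1)\rtimes\Z/2$. If $\bar\sigma=(a,b)$ with $a\neq b$, we are in the triangular case. If $\bar\sigma$ exchanges the lines, then $H=\C^*\cdot\langle\bar\sigma\rangle$. We may replace it by $\C^*$, and are again in the triangular case.

Finally let $\bar\sigma=(a,a)$, so that $H=(\C^*)^2\rtimes\Z/2$. A point of $E$ not fixed by the torus has trivial stabilizer in $\langle\bar\sigma\rangle$. A contact of order $k\geq2$ there would give a chain $A_{2k-1}$ reversed by $\sigma_2$, contrary to Lemma \ref{generic}. So the conditions on $C$ are linear, and Lemma \ref{tools}(b) applies.
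\end{proof}

\subsection{Weak del Pezzo quotients}\label{secdp}

\begin{proposition}\label{dp}
If $\Fix(\sigma_2)$ is a single curve $C$ of genus at least two, then $\M$ is rational.
\end{proposition}

Here $Z$ is a weak del Pezzo surface of degree $10-r$, and $C$ is a smooth member of an eigenspace $W\subset H^0(Z,-2K_Z)$, whose eigenvalue is determined by $\zeta$. Since $H^1(Z,-2K_Z)=0$, the spaces $W$ form a vector bundle over any family of pairs $(Z,\bar\sigma)$. A $(-2)$-curve of $Z$ is disjoint from $C$ and splits in $X$. By Lemma \ref{generic}, its stabilizer in $\langle\bar\sigma\rangle$ contains a nontrivial element of odd order.

\begin{proof}[Proof of Proposition \ref{dp}]
By Lemma \ref{dpuni} we may assume $d_n\geq4$. By Proposition \ref{p3} we may assume $N\geq3$ if $3\mid n$. This excludes $n=12$, for which $S(\sigma_3)^\perp$ would have rank at least $16$. The orders $10$, $8$ and $6$ are treated in Lemmas \ref{dp10}, \ref{dp8} and \ref{dp6}.
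\end{proof}

\begin{lemma}\label{dpuni}
The space $\M$ is unirational.
\end{lemma}

\begin{proof}
It suffices to put $(Z,\bar\sigma)$ in one of countably many unirational families. Contract orbits of $(-1)$-curves to reach a minimal pair $(Z_0,\bar\sigma)$, of degree $d$. It is a conic bundle or a del Pezzo surface \cite{DI}.

If it is a conic bundle and $\bar\sigma$ is not faithful on the base, we get an elliptic fibration with $e=4$ or $6$, and Proposition \ref{e3}(i) applies. If $\bar\sigma$ is faithful on the base, minimality leaves at most two singular fibres, so $d\geq6$.

Let $d\geq5$. There are countably many pairs $(Z_0,\bar\sigma)$, and nontrivial powers of $\bar\sigma$ fix only rational curves. Indeed, an irrational fixed curve lies in a hyperplane of the anticanonical model, so it is a smooth anticanonical curve. Its image in the quotient would be a smooth genus one curve of self-intersection at least $10$ on a rational surface, contrary to \cite{Ha}. So each orbit to be blown up is chosen in a rational variety.

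Let $d\leq4$. The anticanonical model of $Z_0$ is a hypersurface in $\P(1,1,2,3)$, $\P(1,1,1,2)$ or $\P^3$, or an intersection of two quadrics. The action is diagonal and the equations are eigenvectors. The surface $Z$ is obtained by resolving an invariant curvilinear subscheme of length at most $d-1$. Choose this subscheme first, in the ambient space: it is given by points of eigenspaces and by equivariant jets, so it moves in a unirational family. It imposes independent conditions on the equations, which therefore form a vector bundle over this family.
\end{proof}

By a \emph{flag} we mean a point of $Z$ with a tangent direction.

\begin{lemma}\label{flag}
Suppose that the pairs $(Z,\bar\sigma)$ depend on at most two moduli, and that each singles out a flag. Then $\M$ is rational.
\end{lemma}

\begin{proof}
The isomorphism classes of the pairs are the orbits of a linear group on a subvariety of the Hilbert scheme of their plurianticanonical models. The quotient is dominated by $\M$, so it is rational. Filter $W$ by the order of vanishing at the point, and then by the order of the leading form along the direction. Generically this is an invariant complete flag of the bundle $W$. We apply Lemma \ref{tools}(a), after adjoining the scalars to the group.
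\end{proof}

\begin{lemma}\label{dp10}
If $n=10$ and $d_{10}\geq4$, then $\M$ is rational.
\end{lemma}

\begin{proof}
We have $r\leq6$, and $S(\sigma_5)$ has rank $2$ or $6$. In the first case the genus two curve fixed by $\sigma_5$ gives a canonical double plane $y^2=w^5l+f_6$, with binary forms $l$ and $f_6$. It is singular only if $l$ divides $f_6$, and Lemma \ref{binary} applies.

In the second case we record the eigenvalues of $d\sigma_5$ by their exponents with respect to $\zeta^2$. The unique point of type $(3,3)$ is fixed by $\sigma_2$, so it lies on $C$, and its image in $Z$ has type $(3,1)$. Fixed points of $Z$ off $C$ have types $(a,1-a)$, and those on $C$ have types $(a,2-2a)$. So no other point has this type. It carries a distinguished flag, and Lemma \ref{flag} applies because $K_Z^2\geq4$.
\end{proof}

\begin{lemma}\label{dp8}
If $n=8$ and $d_8\geq4$, then $\M$ is rational.
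\end{lemma}

\begin{proof}
We have $r\leq6$ and $g(C)\geq5$, and $Z$ has no $(-2)$-curves. All points with nontrivial stabilizer lie on $C$. The curve $C$ is not fixed by $\sigma_4$, as \eqref{hol} would give $g(C)=3$. Formula \eqref{hol} now shows that $\sigma_4$ has four fixed points. A fixed point of $\sigma$ has eigenvalues $(\zeta^2,\zeta^7)$ or $(\zeta^6,\zeta^3)$, and contributes $(1+\zeta^{-1})/2$ or $(\zeta-\zeta^2)/2$ to \eqref{hol}. So there are exactly two, both of the first kind.

Hence $\bar\sigma$ has two fixed points on $Z$, with eigenvalues $(i,-i)$, and $\bar\sigma^2$ has four, with eigenvalues $(-1,-1)$. The topological Lefschetz formula on $Z$ gives $d_1=d_2$ and $r=2+4d_4$.

If $r=2$, then $Z=\F_0$ and $\bar\sigma(x,y)=(y,-x)$. Modulo $\bar\sigma$, the centralizer contains a torus with index two, and Lemma \ref{tools}(b) applies.

If $r=6$, then $Z$ is a smooth intersection of two quadrics. By the holomorphic Lefschetz formula, each nontrivial power of $\bar\sigma$ has trace $1$ on $H^0(-K_Z)$ and on $H^0(-2K_Z)$. So the multiplicities of $1,i,-1,-i$ are $(2,1,1,1)$ on the first space, $(5,3,4,3)$ on its symmetric square, and $(4,3,3,3)$ on the second space. Thus $Z$ is defined by quadrics with eigenvalues $1$ and $-1$, and $C$ is cut out by a unique quadric with eigenvalue $\pm i$. The three quadrics vary freely in their eigenspaces, the group is $\GL_2$ times a torus, and Lemma \ref{tools}(c) applies.
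\end{proof}

\begin{lemma}\label{dp6}
If $n=6$, $d_6\geq4$ and $\sigma_3$ fixes no curve of genus at least two, then $\M$ is rational.
\end{lemma}

\begin{proof}
Let $\tau$ be the automorphism of $Z$ induced by $\sigma_3$, and let $H$ be its centralizer. We record eigenvalues by their exponents with respect to $\zeta^2$.

\emph{Step 1: the fixed locus.} An isolated fixed point of $\tau$ has type $A=(1,2)$ and lies on $C$, or has type $B=(2,2)$ and lies off $C$. If there are $n_A$ and $n_B$ of these, then $N=n_A+2n_B$. A fixed curve $R$ has normal exponent $1$. Its preimage is branched at $-2K_Z\cdot R$ points and has no component of genus $\geq2$. So $R$ is rational and $-2\leq R^2\leq0$. Since $d_6+d_3=10-N$, the hypothesis says
\begin{equation}\label{steps}
N+d_3\leq6 .
\end{equation}

Consider an invariant smooth rational curve of self-intersection $-k$ which is not fixed. If its tangent and normal exponents are $(a,b)$ at one fixed point, they are $(-a,b+ka)$ at the other. Hence such a $(-1)$-curve joins a fixed curve to a point $A$. Every $(-2)$-curve is invariant and misses $C$, so it is fixed or joins a fixed curve to a point $B$.

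\emph{Step 2: construction of $Z$.} We use three operations.
\begin{itemize}
\item[$\alpha$:] blow up a point $A$, and then the resulting point of type $(1,1)$. This replaces $A$ by a point $B$ and a fixed $(-1)$-curve, joined by a $(-2)$-curve.
\item[$\beta$:] blow up a point of a fixed curve. This creates a point $A$.
\item[$\gamma$:] blow up a free orbit.
\end{itemize}
We start from one of three toric surfaces. The first is $\P^2$ with three points $A$. The others are $\F_1$ and $\F_2$, with one fixed fibre and with points $A$, $B$ on a second fibre. Here $\F_1$ is obtained from a homology of $\P^2$, with centre $B$, by blowing up a point of the axis. We claim that $Z$ is obtained from one of these by at most three operations.

On a $\tau$-minimal del Pezzo surface of Picard number $1+2k$ and invariant rank one, the fixed locus has Euler number $3-k$. If all fixed curves are rational this number is at least $2$, by the holomorphic Lefschetz formula. The value $k=1$ gives degree $7$, which is never minimal. A minimal conic bundle has no singular fibres, since $\tau$ has odd order. So $Z$ dominates $\P^2$ or a Hirzebruch surface. Blowing up the free orbits last, we obtain $Z$ by $d_3$ operations $\gamma$ from a surface $Z_1$ on whose Picard group $\tau$ acts trivially.

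If $Z_1=\P^2$, it has three points $A$ by Step 1. Otherwise choose a ruling, and a $(-1)$-curve in a reducible fibre. If this curve is not fixed, contracting it undoes $\beta$. If it is fixed, an adjacent component is either a $(-1)$-curve which is not fixed, or a $(-2)$-curve; in the second case contracting both undoes $\alpha$. We end with a Hirzebruch surface. On it the invariant fibre with normal exponent $1$ must be fixed, and the rule for exponents shows that the minimal section has self-intersection $-1$ or $-2$.

The three starting surfaces have $N=3$, and each operation raises $N+d_3$ by one. So the claim follows from \eqref{steps}. Comparing toric boundaries shows that $\alpha(\F_2)=\alpha(\F_1)$ and $\beta(\F_2)=\alpha(\P^2)$. Thus we need not start from $\F_2$ unless $Z_1=\F_2$. Note also that the number of fixed curves is always $n_B$.

The pairs $(Z,\tau)$ have at most two moduli. Indeed, $\alpha,\beta,\gamma$ involve $0,1,2$ parameters, and the torus absorbs one operation $\gamma$. The sequence $\gamma\gamma\gamma$ is excluded by $r\leq9$, and $\beta\beta\beta$ by $R^2\geq-2$. For one $\beta$ and two $\gamma$, note that $\beta(\F_1)$ is again toric. So by Lemma \ref{flag} it suffices to find a distinguished flag. This settles the case $n_A=1$, and we assume $n_A\neq1$ from now on.

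\emph{Step 3: $n_B=0$.} Here $Z_1=\P^2$ and $Z$ has no $(-2)$-curves. If $d_3=0$, then $H=(\C^*)^2\rtimes\Z/3$ and Lemma \ref{tools}(b) applies.

If $d_3=1$, then $Z$ has degree $6$ and $H=\langle\tau\rangle\times\mathfrak S_3$. Either $\mathfrak S_3$ acts on $W$ through an abelian quotient, or $\P(W)$ is birational to an equivariant vector bundle over a line on which $\mathfrak S_3$ acts faithfully. In both cases the quotient is rational.

If $d_3=2$, then $Z$ is a smooth cubic surface, and $H^0(-K_Z)$ has eigenspaces of dimensions $2,1,1$. The data are a cubic and a quadric in given eigenspaces, and Lemma \ref{tools}(c) applies.

\emph{Step 4: $n_B=1$.} Let $R$ be the fixed curve. If $B$ lies on exactly one $(-2)$-curve, we have a flag.

If it lies on two, both meet $R$. The sum $D$ of the three curves has $D^2=-K_Z\cdot D=R^2+2$. As $n_A\neq1$ we have $R^2\leq-1$, and the Hodge index theorem forces $K_Z^2=1$. The base point of $|-K_Z|$ lies on no $(-2)$-curve, so it is a fixed point other than $B$. Its eigenvalues are distinct, and we have a flag.

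Suppose that $B$ lies on no $(-2)$-curve. Then $\alpha$ was not used. Neither was $\gamma$, because an orbit of a homology is collinear with its centre. So $Z$ is the blow-up of $n_A\in\{2,3\}$ points on the axis. The contraction to $\P^2$ is canonical, as it contracts all the $(-1)$-curves which are not fixed. The double plane is $y^2=w^6+f_3w^3+u^2v$ with $\deg u=n_A$, and Lemma \ref{binary} applies.

\emph{Step 5: $n_B\geq2$ and $n_A\geq2$.} By \eqref{steps}, $n_A=n_B=2$ and $d_3=0$. Starting from $\P^2$ we use two operations $\alpha$ and one $\beta$. Starting from $\F_1$ we use one $\alpha$ and two $\beta$, at least one of them on the fixed fibre. In both cases $Z$ is obtained from $\P^2$ or $\beta(\F_1)$ by operations $\alpha$ and a single $\beta$. On these two surfaces the connected centralizer of $\tau$ is the two-dimensional torus.

Thus $(Z,\tau)$ is rigid and $H$ is reductive. The subgroup of $H$ fixing a point $A$ has index at most two. It acts faithfully on the tangent space there and preserves both eigenlines, so it is diagonalizable. Lemma \ref{tools}(b) applies.

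\emph{Step 6: $n_A=0$.} Suppose that some fixed curve has $R^2=0$. Then $Z$ is $\alpha(\F_1)$, $\alpha\beta\alpha(\F_1)$ or $\gamma\alpha(\F_1)$. The ruling $|R|$ is canonical. Its second invariant fibre has exactly two components of multiplicity one. Each contains a point $B$, and we get two flags.

On $\alpha(\F_1)$ exactly one of these components meets a $(-2)$-section. The same holds on $\alpha\beta\alpha(\F_1)$, since the further blow-ups are on components of higher multiplicity. In these two cases one flag is distinguished.

The connected centralizer on $\alpha(\F_1)$ is a Borel subgroup of $\GL_2$, acting linearly on the complement of the axis. The stabilizer of a general point is a torus. So $\gamma\alpha(\F_1)$ is rigid with $H$ reductive, and we conclude as in Step 5.

If no fixed curve has $R^2=0$, then $Z$ is $\alpha\alpha\alpha(\P^2)$ or $\alpha\alpha\beta(\F_1)$. Both are the minimal resolution of the cubic $x_0x_1x_2=w^3$, with $\tau$ acting on $w$. The curve $C$ is cut out by a quadratic form in $x_0,x_1,x_2$, and $H$ acts by monomial matrices. Normalize the coefficients of the squares to $1$. What remains is $\C^3$ modulo permutations and even sign changes. This is a reflection group, so the quotient is rational.
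\end{proof}

\section{Proof of Theorem \ref{main} and Theorem \ref{eleven}}\label{secproof}
By Propositions \ref{p3}, \ref{p2} and \ref{dp} we may assume that neither $\sigma_2$ nor $\sigma_3$, when defined, fixes a curve of genus at least two.

\subsection{The involution fixes an elliptic curve}
Let $C$ be such a curve. The fibration $|C|$ is canonical. The involution $\sigma_2$ acts by $-1$ on the normal bundle of $C$, hence nontrivially on the base. So $e=1$ or $3$. If $e=1$, or if $e=3$ and $\Theta$ is disconnected, we conclude by Proposition \ref{e1} or \ref{e3}(i).

Suppose that $\Theta$ is connected. It is the quotient by $G$ of the horizontal part $\Theta'$ of $\Fix(\sigma_3)$. The components of $\Theta'$ have genus at most one, and $\sigma_2$ acts on them nontrivially, with fixed points on $C$. So $\Theta$ is rational, and $\M$ is unirational by Proposition \ref{e3}(ii). Since $r\geq10$ we have $\varphi(n)d_n\leq12$, so $\dim\M\leq2$ unless $n=6$.

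If $n=6$, then $\Theta'$ is connected, being a quadratic base change of a connected triple cover. If $\sigma_2$ fixed a second elliptic curve, it would have six fixed points on $\Theta'$, which is impossible. So $C$ singles out a point of the $s$-line, and $\M$ is rational by Proposition \ref{e3}(ii).

\subsection{Reduction of the remaining cases}
Now $n$ is odd, or $\sigma_2$ fixes only rational curves. In the first case $n\in\{7,9,11,15\}$. In the second case $\varphi(n)d_n\leq22-r\leq11$, so $n\in\{6,8,10,12\}$. In all these cases $\dim\M\leq2$. This is clear for $n\neq6$. For $n=6$ it follows from $d_6+d_3=10-N\leq7$ and from the inequality $d_6\leq d_3$ of Lemma \ref{ineq}. So it suffices to prove unirationality.

If $\sigma_3$ fixes an elliptic curve, then its pencil is an invariant fibration with $e$ prime to $3$. Proposition \ref{e1}, \ref{e2}(i) or \ref{e3}(i) applies.

Otherwise all curves fixed by $\sigma_2$ and $\sigma_3$ are rational. For $n\neq11$, one of Propositions \ref{e1}, \ref{e3} and \ref{e2}(i) then applies to every invariant elliptic fibration. By Lemma \ref{weyl} it remains to show that $S(\sigma)$ is isotropic. This is automatic if $d_1\geq5$, by Meyer's theorem.

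For even $n$, the set $\Fix(\sigma)$ is nonempty and lies on the $r-10$ rational curves fixed by $\sigma_2$. So $\chi(\Fix(\sigma))$ is twice the number of these curves preserved by $\sigma$, and is at least $2$.

\subsection{Order 6}
We have $d_1+d_2=2N+2\geq8$, and $d_1\geq d_2$, $d_3\geq d_6$ by Lemma \ref{ineq}. If $d_1\leq4$, then $d_1=d_2=4$ and $d_3+d_6=7$. Formula \eqref{top} gives $\chi(\Fix(\sigma))=2-d_3+d_6\leq1$, a contradiction.

\subsection{Order 8}
Here $d_8=2$ and $r=14$. One of the four curves fixed by $\sigma_2$ is preserved by $\sigma$, so all four are preserved by $\sigma^2$. Hence $2+d_1+d_2-2d_4=8$. Together with $d_1+d_2+2d_4=14$, this gives $d_1+d_2=10$. By \eqref{top} we have $d_1\geq d_2$, so $d_1\geq5$.

\subsection{Order 10}
Here $d_{10}=2$, $d_2=14-r$ and $d_1=r-4d_5$. The involution fixes $r-10\leq4$ curves, so $\sigma$ preserves all of them. Formula \eqref{top} reads $2(r-10)=2r-10-5d_5$, whence $d_5=2$.

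Let $Z_0$ be a $\bar\sigma$-minimal model of $Z$. If it is a conic bundle, the fibre class is invariant and isotropic. Otherwise $Z_0$ is a del Pezzo surface of degree $9$, $5$ or $1$, and $Z$ is obtained from it by blowing up fixed points and $2$, $1$ or $0$ free orbits respectively. Let $E_i$ be the total exceptional classes of the free orbits, so that $E_i^2=-5$.

In degree $9$ the class $5h-E_1-2E_2$ is invariant and isotropic, where $h$ is the class of a line. In degree $5$ we take $-K_{Z_0}-E_1$. In degree $1$ some fixed point is blown up, since $r\geq11$, and we subtract its exceptional class from $-K_{Z_0}$.

\subsection{Orders 12 and 15}
These do not occur. For $n=12$, Lemma \ref{ineq} gives $d_4\geq d_{12}\geq2$, so $22-r=4d_{12}+2d_4\geq12$. For $n=15$, the lattice $S(\sigma_3)^\perp$ has rank at least $16$, contrary to $N\geq3$.

\subsection{Orders 7 and 9}
For $n=7$ the lattice $S(\sigma)$ is isotropic by Proposition \ref{known}(iv).

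For $n=9$ we have $6d_9=20-2N$ with $N\geq3$. So $d_9=2$, and $\sigma_3$ fixes four isolated points and one rational curve. Thus $2+d_1-d_3=\chi(\Fix(\sigma))\geq3$. As $d_1+2d_3=10$, we get $d_1\geq4$.

If $d_1=4$, then $S(\sigma)$ is an even lattice of determinant $-3^k$. It is isotropic over $\Q_p$ for $p\neq3$, being even unimodular of rank four there. It is isotropic over $\Q_3$ because its determinant is not a square. By the Hasse--Minkowski theorem it is isotropic.

\subsection{Order 11}
If $S(\sigma)=U$, there is an invariant fibration with an invariant section, and Proposition \ref{e1} applies. The case $S(\sigma)=U(11)$ is Theorem \ref{eleven}, whose proof therefore completes that of Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{eleven}]
Let $I$ be the set of the two isotropic lines of $U(11)$, and put $\widetilde\M=\Gamma\backslash(\mathbb B^\circ\times I)$. This is a smooth algebraic curve. Exchanging the two lines defines an involution $w$ on it, with quotient $\M$. By the Torelli theorem and Lemma \ref{weyl}, the points of $\widetilde\M$ are the isomorphism classes of all triples $(X,\sigma,\pi)$ with $(X,\sigma)\in\M$, very general or not.

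No such fibration has an invariant section, since $S(\sigma)=U(11)$. So $\ell=11$ in the notation of Proposition \ref{e1}, and $J'$ has an equation
\[
y^2=x^3+ax+b+s,\qquad (a,b)\neq(0,0).
\]
The triple is determined by the cubic $y^2=x^3+ax+b$ and a point $\eta$ of order $11$ in its smooth locus. Conversely all these data occur \cite{OZ}. Smooth cubics give the open modular curve $Y_1(11)$. The nodal cubic gives five more points, one for each pair $\{\eta,\eta^{-1}\}$ of primitive $11$th roots of unity. As $X_1(11)$ has ten cusps, $\widetilde\M$ is $X_1(11)$ with five cusps removed.

The involution $w$ is not the identity. Indeed, an automorphism of a very general $X$ acts on the transcendental lattice as $\pm(\sigma^*)^j$, hence as $\pm1$ on the discriminant group. An isometry exchanging the two isotropic lines of $U(11)$ does not act in this way.

Extend $w$ to $X_1(11)$. It permutes the five removed cusps, so it fixes one of them. The quotient of a curve of genus one by a nontrivial involution with a fixed point is rational.
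\end{proof}

\end{document}
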